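\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbf R}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\pa{\partial}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\div{\operatorname{div}}
\newcommand\Hess{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Effective limiting absorption]{A short proof of the effective limiting absorption principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective limiting absorption principle of Rodnianski and Tao bounds the weighted resolvent of a short-range Schr\"odinger operator on an asymptotically conic manifold by $C(\la^{-C}+e^{C\sqrt\la})$ at every energy $\la>0$, with $C$ depending on the potential only through its size. We derive this bound from a single divergence identity, used once on a compact set and once near infinity. The same weight handles low, medium and high energies. We also prove the accompanying estimate near infinity, with a gain of $\la^{-1/2}$. At high energy that estimate needs a correction: it holds for sources supported outside a fixed compact set but is false for general sources, as Datchev, Dyatlov and Zworski showed and as we verify directly.
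\end{abstract}

\maketitle

\section{Introduction}

\subsection{The limiting absorption principle}

Let $\la,\sigma>0$. As $\eps\to0^+$, the free resolvent $(-\Delta-\la\mp i\eps)^{-1}$ on $\R^n$ blows up on $L^2$, but stays bounded from $\langle x\rangle^{-1/2-\sigma}L^2$ to $\langle x\rangle^{1/2+\sigma}L^2$. Fredholm theory extends this to short-range potentials \cite{Ag}, at the cost of all control over the constants. Rodnianski and Tao \cite{RT} obtained computable constants, with explicit dependence on $\la$, on the following class of manifolds. Fix $n\ge3$ and $\sigma,\sigma_0>0$.

\begin{definition}[Asymptotically conic manifold]
A smooth, complete, connected Riemannian $n$-manifold $(M,g)$ is \emph{asymptotically conic} if the complement of some compact set $K_0$ is a product $(R_0,\infty)\times\pa M$, with $R_0>1$ and $(\pa M,h)$ a closed Riemannian manifold, on which
\begin{equation}\label{metric}
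g=dr^2+r^2h[r],\qquad h[r]=h+r^{-2\sigma_0}\mathbf e,\qquad
|\mathbf e|+r|\pa_r\mathbf e|+|\nabla_\omega\mathbf e|\le C .
\end{equation}
Here $\nabla_\omega$ differentiates along $\pa M$, and the norms are those of $h$. We extend $r$ smoothly to $K_0$ with values in $[R_0/2,R_0]$, and for $\Omega\subset M$ we put
$$\|u\|_{H^{s,\alpha}(\Omega)}:=\sum_{j=0}^s\|r^\alpha\nabla^ju\|_{L^2(\Omega)}.$$
\end{definition}

\subsection{The effective estimates}

For a bounded real potential $V$, let $H:=-\Delta+V$, where $\Delta$ is the Laplace--Beltrami operator, and let $R(\la\pm i\eps):=(H-\la\mp i\eps)^{-1}$. Our aim is a short proof of the following result.

\begin{theorem}[Effective limiting absorption principle]\label{main}
Let $M$ be asymptotically conic and let $A>0$. There are a compact set $K\subset M$ and a constant $C$, both computable from $M,A,\sigma,\sigma_0$, with the following property. Let $\la,\eps>0$, let $f\in H^{0,1/2+\sigma}(M)$, and suppose that
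\begin{equation}\label{V}
|V|\le A\big(r^{-2-2\sigma_0}+\la^{1/2}r^{-1-2\sigma_0}\big).
\end{equation}
\begin{itemize}
\item (Global estimate) One has
\begin{equation}\label{global}
\|R(\la\pm i\eps)f\|_{H^{2,-1/2-\sigma}(M)}\le C\big(\la^{-C}+e^{C\sqrt\la}\big)\|f\|_{H^{0,1/2+\sigma}(M)}.
\end{equation}
\item (Estimate near infinity) For $s=0,1,2$, one has
\begin{multline}\label{far}
\|R(\la\pm i\eps)f\|_{H^{s,-1/2-\sigma}(M\setminus K)}\\
\le C\la^{s/2}\big(\la^{-C}+\la^{-1/2}\big)\Big(\|f\|_{H^{0,1/2+\sigma}(M)}+e^{C\sqrt\la}\|f\|_{L^2(K)}\Big).
\end{multline}
\end{itemize}
\end{theorem}

The hypotheses and the estimate \eqref{global} are those of \cite[Theorem 1.7]{RT}; we refer throughout to the arXiv text. The estimate near infinity is stated there as
\begin{equation}\label{printed}
\|R(\la\pm i\eps)f\|_{H^{s,-1/2-\sigma}(M\setminus K)}\le C\la^{s/2}(\la^{-C}+1)\|f\|_{H^{0,1/2+\sigma}(M)}.
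\end{equation}
Our \eqref{far} gives \eqref{printed} for all $f$ when $\la$ is bounded. It also gives \eqref{printed} for all $\la$ when $f$ vanishes on $K$, and then improves it by $\la^{-1/2}$ at high energy. In the remaining case \eqref{printed} is false, and an exponential factor as in \eqref{far} is necessary.

\begin{proposition}[Failure of the one-sided estimate]\label{counter}
There is a metric on $M=\R^n$, Euclidean outside a compact set, for which the following holds with $V=0$. For every compact $K$ there are $\la_l\to\infty$, $\eps_l>0$, and unit vectors $f_l\in L^2(M)$ supported in a fixed compact set, such that
$$\|R(\la_l+i\eps_l)f_l\|_{H^{0,-1/2-\sigma}(M\setminus K)}\ge e^{\sqrt{\la_l}/7}.$$
\end{proposition}

This phenomenon is due to Datchev, Dyatlov and Zworski \cite{DDZ}, who exhibited it on a manifold with two Euclidean ends by means of resonances. Section \ref{counter-sec} gives a direct proof, which is not needed for Theorem \ref{main}.\footnote{The discrepancy arises in the preliminary estimates of \cite[Section 9]{RT}. The charge estimate used there requires the weighted norm of the solution on all of $M$, but the solution has been normalized only near infinity.}

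\begin{remark}
The proof in \cite{RT} has three main parts: a Pohozaev--Morawetz estimate, a Carleman inequality with two weights, and a dichotomy between boundedness and exponential growth for a nonlinear system of differential inequalities. The dichotomy is the hardest part; it was used again by Moschidis \cite{Mo}. Below, the first and third parts are replaced by one pointwise inequality, \eqref{ext-pointwise}. The second is replaced by a one-weight inequality coming from the same identity. There is no division into energy ranges until the last step, where both losses in \eqref{global} are read off from the number
$$(\tau/\sqrt\la)^{\tau},\qquad \tau=T(1+\sqrt\la),\qquad T=T(M,A,\sigma,\sigma_0).$$
The only outside inputs are interior $H^2$ regularity and elementary differential topology.
\end{remark}

\begin{remark}
High-energy bounds of this type go back to Burq \cite{B1,B2} and Cardoso--Vodev \cite{CV}. The closest short argument is Datchev's \cite{D}, which treats $\R^n$ in the semiclassical limit. From it we take the use of a Carleman weight that is constant near infinity, the factor $\mu$ below, and the way the $\eps$ term is absorbed. Datchev and de Hoop \cite{DH} construct such a weight by solving a Riccati equation, of which \eqref{z-def} is the linear form, and Shapiro \cite{S} does so with a truncated inverse square on the right-hand side. Klopp--Vogel \cite{KV} and, on manifolds, Vodev \cite{Vo} glue an exterior Carleman estimate to an estimate on a compact set; in \cite{Vo} the latter comes from propagating local Carleman estimates along chains of balls.

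These works concern the high-energy or semiclassical limit. The additional point here is the choice of the frequency $p$ in \eqref{p-def} together with the multiplier $\mu/p^2$. It makes the exterior computation uniform in both $\la$ and $\tau$, with no small parameter other than the inverse radius.
\end{remark}

\section{Key estimates}

Constants $c,C>0$ may depend on $M,A,\sigma,\sigma_0$, but never on $\la,\eps,V,f$. They are also independent of the parameter $T$ below until it is fixed in Section \ref{main-sec}. Integrals are taken with respect to Riemannian volume, and over $M$ unless otherwise indicated. Set
$$k:=\sqrt\la,\qquad \kappa:=1+k,\qquad \de:=\min(\sigma,\sigma_0,1),\qquad u:=R(\la\pm i\eps)f .$$
Then $|V|\le C\kappa$, $u\in H^1(M)\cap H^2_{\rm loc}(M)$, and
\begin{equation}\label{eq}
(\Delta+k^2)u=(V\mp i\eps)u-f .
\end{equation}
We shall estimate the energy density $E$ in terms of the finite quantity $D$, where
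$$E:=|u|^2+\kappa^{-2}|\nabla u|^2,\qquad
D:=k^{-2}\int r^{1+\de}|f|^2+\kappa^2k^{-3}\int|fu| .$$

\begin{lemma}[Charge estimate]\label{charge}
We have $\eps\|u\|_{L^2}\le\|f\|_{L^2}$ and
$$\min(\eps,k)\int E\le C\int|fu|.$$
\end{lemma}

\begin{proof}
Multiply \eqref{eq} by $\bar u$ and integrate. The imaginary and real parts give
$$\eps\int|u|^2\le\int|fu|,\qquad \int|\nabla u|^2\le C\kappa^2\int|u|^2+\int|fu| .$$
Both claims follow, since $k\le\kappa^2$.
\end{proof}

The next estimate controls $u$ on a compact set by its values on a surrounding shell. It is proved in Section \ref{int-sec}.

\begin{proposition}[Interior estimate]\label{int}
For each $r_0>R_0$ there is a constant $C_1=C_1(r_0)$ such that, if $\eps\le k$,
$$\int_{r\le3r_0}E\le e^{C_1\kappa}\Big(\int_{3r_0\le r\le4r_0}E+D\Big).$$
\end{proposition}

To overcome the factor $e^{C_1\kappa}$, we need a weight that changes by a much larger factor between $2r_0$ and $3r_0$, and yet is constant far out. Let $r_0>R_0$ satisfy $r_0^{-\de}\le1/2$, and let $T\ge12r_0$. Put
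$$\tau:=T\kappa,\qquad a:=\tau/k\ge T,$$
and for $r\ge r_0$ define
\begin{equation}\label{p-def}
\mu(r):=1-r^{-\de},\qquad p(r):=\max\Big(k,\frac{\tau\mu(r)}r\Big).
\end{equation}
Thus $p=k$ for $r\ge a$. Let $z\in C^2([r_0,\infty))$ solve the linear equation
\begin{equation}\label{z-def}
z''=(p^2-k^2)z,\qquad z=1\ \hbox{ on }[a,\infty).
\end{equation}
One can think of $z$ as solving Bessel's equation with angular momentum about $\tau$ up to the turning point, and as frozen from there on. The following two statements are proved in Section \ref{ext-sec}.

\begin{lemma}[Properties of the weight]\label{weight}
The function $z$ is non-increasing, and
$$|z'|\le pz,\qquad 1\le z\le a^\tau,\qquad z(2r_0)\ge\tfrac12e^{\tau/12}z(3r_0).$$
\end{lemma}

\begin{proposition}[Exterior estimate]\label{ext}
There is $r_0=r_0(M,A,\sigma,\sigma_0)$ such that, if $T\ge12r_0$ and $\eps\le k$,
$$I:=\int_{r\ge2r_0}r^{-1-\de}z^{-2}E\le CT^2\Big(z(2r_0)^{-2}\int_{r_0\le r\le2r_0}E+D\Big).$$
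\end{proposition}

\section{Proof of the main theorem}\label{main-sec}

\subsection{An estimate for all energies}

Fix $r_0$ as in Proposition \ref{ext}, and then $C_1$ as in Proposition \ref{int}. Suppose first that $\eps\le k$. Since $1\le z\le z(3r_0)$ for $r\ge3r_0$, Proposition \ref{int} gives
\begin{equation}\label{inside}
\int_{r\le3r_0}E\le Ce^{C_1\kappa}z(3r_0)^2(I+D).
\end{equation}
Insert this in Proposition \ref{ext}. By the last bound of Lemma \ref{weight},
$$I\le C_2T^2e^{(C_1-T/6)\kappa}(I+D)+C_2T^2D,$$
with $C_2$ independent of $T$. Now fix $T\ge\max(12r_0,6C_1)$ so that $C_2T^2e^{C_1-T/6}\le1/2$. As $\kappa\ge1$ and $I$ is finite, we obtain $I\le CD$.

Define a function $\Lambda$ on $M$ by
$$\Lambda:=a^{3\tau}\ \hbox{ for }r<a,\qquad \Lambda:=1\ \hbox{ for }r\ge a.$$
We have $z^2\le\Lambda$ and $e^{C_1\kappa}z(3r_0)^2\le a^{3\tau}$. Hence $I\le CD$ and \eqref{inside} yield
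$$S:=\int\Lambda^{-1}r^{-1-\de}E\le CD .$$
This also holds when $\eps>k$, because Lemma \ref{charge} then gives $\int E\le CD$ directly.

Let $B:=\int\Lambda r^{1+\de}|f|^2$. By Cauchy--Schwarz, $D\le k^{-2}B+\kappa^2k^{-3}(SB)^{1/2}$. Since $S$ is finite and $k\le\kappa$, we conclude that, for all $\la,\eps>0$,
\begin{equation}\label{master}
\int\Lambda^{-1}r^{-1-\de}\big(|u|^2+\kappa^{-2}|\nabla u|^2\big)\le C\kappa^4k^{-6}\int\Lambda r^{1+\de}|f|^2 .
\end{equation}

\subsection{Second derivatives}

By \eqref{metric}, $M$ is covered by coordinate balls $\mathcal B$ of a fixed small radius, whose doubles $2\mathcal B$ have bounded overlap and carry uniform bounds on $g_{ij}$, $g^{ij}$ and their first derivatives. We may assume that $r$ varies by at most $1$ on each $2\mathcal B$. Interior regularity for uniformly elliptic operators with Lipschitz coefficients \cite[Theorem 8.8]{GT} states that
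$$\|\nabla^2u\|_{L^2(\mathcal B)}\le C\big(\|\Delta u\|_{L^2(2\mathcal B)}+\|u\|_{H^1(2\mathcal B)}\big).$$
Here $|\Delta u|\le C\kappa^2|u|+\eps|u|+|f|$ by \eqref{eq}. Summing over the balls and using $\eps\|u\|_{L^2}\le\|f\|_{L^2}$, we get, for every $b\in\R$,
\begin{equation}\label{second}
\int_{r\ge b+1}r^{-1-\de}|\nabla^2u|^2\le C\kappa^4\int_{r\ge b}r^{-1-\de}E+C\int|f|^2 .
\end{equation}

\subsection{Conclusion}

If $k\le1$, then $a\le2T/k$ and $\tau\le2T$, so $1\le\Lambda\le(2T/k)^{6T}$. If $k\ge1$, then $a\le2T$ and $\tau\le2Tk$, so $1\le\Lambda\le(2T)^{6Tk}$. As $\de\le2\sigma$, the global estimate \eqref{global} follows from \eqref{master} and from \eqref{second} with $b=-1$.

Let $K:=\{r\le2T+1\}$. For $k\le1$, \eqref{far} follows from \eqref{global} on enlarging $C$. For $k\ge1$ we have $\Lambda=1$ on $\{r\ge2T\}$, so \eqref{master} gives
$$\int_{r\ge2T}r^{-1-\de}E\le Ck^{-2}\Big(\int r^{1+\de}|f|^2+e^{Ck}\int_K|f|^2\Big).$$
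This proves \eqref{far} for $s=0,1$, and \eqref{second} with $b=2T$ gives $s=2$.

Every constant in this paper is obtained from explicit inequalities involving $A,\sigma,\sigma_0$, the metric, and one auxiliary function on $M$ chosen in Section \ref{int-sec}. Theorem \ref{main} is thus reduced to the key estimates. \qed

\section{A conservation law}

Both propositions come from Rellich's classical multiplier identity, applied to $e^\varphi u$.

\begin{lemma}[Rellich identity]\label{rellich}
On an open subset of $M$, let $\rho$ be a smooth real function without critical points. Let $\varphi=\varphi(\rho)$ be $C^2$, and let $w=w(\rho)$ and $q$ be locally Lipschitz, all three being real. Put
$$v:=e^\varphi u,\qquad v_\rho:=\nabla\rho\cdot\nabla v,\qquad X:=w\nabla\rho,$$
$$J:=2w\Re(\overline{v_\rho}\,\nabla v)+\big(q|v|^2-|\nabla v|^2\big)X .$$
Then $J\in W^{1,1}_{\rm loc}$, and almost everywhere
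\begin{equation}\label{div}
\div J=Q+2w\Re\Big(\overline{v_\rho}\,\big((U\mp i\eps)v-e^\varphi f\big)\Big),
\end{equation}
where, with primes denoting derivatives in $\rho$,
\begin{align*}
Q&:=(4w\varphi'+2w')|v_\rho|^2+2w\Hess\rho(\nabla v,\nabla\bar v)-(\div X)|\nabla v|^2+\div(qX)|v|^2,\\
U&:=V+q-k^2-e^\varphi\Delta e^{-\varphi}.
\end{align*}
\end{lemma}

\begin{proof}
Since $v\in H^2_{\rm loc}$, the product rule applies. The two terms $\pm X\cdot\nabla|\nabla v|^2$ cancel, leaving
$$\div J=2w\Re\big(\overline{v_\rho}(\Delta v+qv)\big)+2\nabla X(\nabla v,\nabla\bar v)-(\div X)|\nabla v|^2+\div(qX)|v|^2 .$$
Now $\nabla X=w'\,d\rho\otimes d\rho+w\Hess\rho$, and \eqref{eq} is equivalent to
$$\Delta v+qv=2\varphi'v_\rho+(U\mp i\eps)v-e^\varphi f .$$
Substituting these gives \eqref{div}.
\end{proof}

\section{The interior Carleman inequality}\label{int-sec}

\subsection{A function without critical points}

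Proposition \ref{int} places no condition on the weight in the outer shell. One weight is therefore enough, whatever the topology of $M$. We use the well-known fact that $M$ carries a smooth function $\rho$ with no critical points, which is proved by displacing critical points as in \cite{FI}.

Indeed, rescaling the radial variable shows that $\{r<b\}$ is diffeomorphic to $M$ for each $b>R_0$. A Morse function on $M$ has finitely many critical points in $\{r<3R_0\}$. This set is a connected manifold of dimension at least two, so one of its diffeomorphisms moves all these points into $\{r>2R_0\}$. We obtain a function without critical points on $\{r<2R_0\}$, and hence one on $M$.

\subsection{Proof of Proposition \ref{int}}

We work on the compact set $\Omega:=\{r\le4r_0\}$, and let constants depend on $r_0$. Write $\gamma:=|\nabla\rho|^2$. After multiplying $\rho$ by a large constant, we may assume that the operator norm of its Hessian satisfies
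\begin{equation}\label{hess}
(n+2)|\Hess\rho|\le\gamma/2\quad\hbox{on }\Omega .
\end{equation}
Let $t\ge\kappa$, and apply Lemma \ref{rellich} with
$$\varphi:=te^\rho,\qquad w:=e^{-\rho},\qquad q:=k^2+|\nabla\varphi|^2=k^2+t^2e^{2\rho}\gamma .$$
The phase is the usual convexification \cite[Chapter VIII]{H}. The multiplier $w$ is taken to decrease, so that $-\div X=e^{-\rho}(\gamma-\Delta\rho)$ dominates the Hessian term. By \eqref{hess},
\begin{gather*}
2w\Hess\rho(\nabla v,\nabla\bar v)-(\div X)|\nabla v|^2\ge\tfrac12e^{-\rho}\gamma|\nabla v|^2,\\
\div(qX)=t^2e^\rho\big(\gamma^2+2\Hess\rho(\nabla\rho,\nabla\rho)+\gamma\Delta\rho\big)+k^2\div X
\ge\tfrac12t^2e^\rho\gamma^2-Ck^2 .
\end{gather*}
Also $4w\varphi'+2w'\ge4t-C$. Since $U=V+\Delta\varphi$ and $\eps\le k$, we have $|U|+\eps\le Ct$. The last term of \eqref{div} is therefore bounded in modulus by $t|v_\rho|^2+Ct|v|^2+Ce^{2\varphi}|f|^2$. Altogether,
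$$\div J\ge(3t-C)|v_\rho|^2+c|\nabla v|^2+(ct^2-Ck^2-Ct)|v|^2-Ce^{2\varphi}|f|^2 .$$

Take $t=C_0\kappa$ with $C_0$ a large constant. Since $|\nabla\varphi|\le Ct$, the quantity $|\nabla v|^2+t^2|v|^2$ is comparable to $\kappa^2e^{2\varphi}E$. Hence
$$\div J\ge e^{2\varphi}\big(c\kappa^2E-C|f|^2\big),\qquad |J|\le C\kappa^2e^{2\varphi}E .$$
Let $0\le\chi\le1$ be a cutoff supported in $\Omega$ and equal to $1$ for $r\le3r_0$. From $\int\chi\div J=-\int\nabla\chi\cdot J$ and $0\le\varphi\le C\kappa$ we get
$$\int_{r\le3r_0}E\le Ce^{C\kappa}\Big(\int_{3r_0\le r\le4r_0}E+\kappa^{-2}\int|f|^2\Big).$$
As $\kappa^{-2}\int|f|^2\le CD$ and $\kappa\ge1$, the proposition follows. \qed

\section{An exterior inequality with a weight of Bessel type}\label{ext-sec}

In this section $r\ge r_0$, and constants are independent of $r_0$ as well as of $T$. Put $\eta:=\mu'/\mu$. Since $r^{-\de}\le1/2\le\mu\le1$, we have
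\begin{equation}\label{basic}
\de r^{-1-\de}\le\eta\le1/r,\qquad \max(k,1/r)\le p\le\tau .
\end{equation}
In particular $\mu/r$ is non-increasing, and hence so is $p$.

\subsection{Proof of Lemma \ref{weight}}

The function $z$ is convex wherever it is positive, and equals $1$ on $[a,\infty)$. Solving \eqref{z-def} backwards from $a$, we find that $z'\le0$ and $z\ge1$. The quantity $(z')^2-(p^2-k^2)z^2$ has derivative $-(p^2)'z^2\ge0$ and vanishes for $r\ge a$. It is thus non-positive, which gives $|z'|\le pz$. On $[r_0,a]$ we have $p\le\tau/r$, so integration gives $z\le(a/r)^\tau\le a^\tau$ there.

Finally, let $b:=\tau/(12r_0)\ge k$ and $y(r):=\cosh(b(3r_0-r))$. On $[2r_0,3r_0]$ we have $p\ge2b$, so $z''\ge b^2z$. The Wronskian $z'y-zy'$ is therefore non-decreasing on this interval, and it is non-positive at $3r_0$. Thus $z/y$ is non-increasing there, and $z(2r_0)\ge z(3r_0)\cosh(\tau/12)$. \qed

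\subsection{Proof of Proposition \ref{ext}}

Let $m:=(n-1)/2\ge1$. We have $\Hess r=\frac12\pa_r(r^2h[r])$, so for large $r$ the bounds \eqref{metric} give
\begin{equation}\label{geom}
\Hess r=\frac{g-dr^2}{r}+O(r^{-1-2\de}),\qquad \Delta r=\frac{2m}r+\theta,\qquad \theta=O(r^{-1-2\de}).
\end{equation}
Apply Lemma \ref{rellich} with $\rho:=r$ and
$$e^\varphi:=\frac{r^m}{z},\qquad w:=r^{-2m}W,\qquad W:=\frac{\mu}{p^2},\qquad q:=p^2-\frac{m(m-1)}{r^2}.$$
By Lemma \ref{weight} and \eqref{basic}, $m/r\le\varphi'\le Cp$ and $|q|\le Cp^2$. We measure all terms against the density
$$G:=w\big(|\nabla v|^2+p^2|v|^2\big).$$

\emph{Step 1: positivity.} The logarithmic derivative $\beta:=W'/W$ equals $\eta$ where $p=k$, and equals $2/r-\eta$ where $p=\tau\mu/r$. In either case \eqref{basic} gives
\begin{equation}\label{beta}
\beta\ge\eta,\qquad 2/r-\beta\ge\eta .
\end{equation}
For radial $\psi$ we have $\div(\psi\pa_r)=r^{-2m}(r^{2m}\psi)'+\theta\psi$. Using also $p^2W=\mu$ and $\varphi'\ge m/r$, we find
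\begin{gather*}
4w\varphi'+2w'\ge2\beta w,\qquad \div X=(\beta+\theta)w,\\
\div(qX)=\Big(\eta p^2+\frac{m(m-1)}{r^2}\Big(\frac2r-\beta\Big)+\theta q\Big)w\ge(\eta p^2+\theta q)w .
\end{gather*}
Together with \eqref{geom} and \eqref{beta}, this yields
\begin{align*}
Q&\ge w\Big(\beta|v_r|^2+\Big(\frac2r-\beta\Big)\big(|\nabla v|^2-|v_r|^2\big)+\eta p^2|v|^2\Big)-Cr^{-1-2\de}G\\
&\ge\big(\de r^{-1-\de}-Cr^{-1-2\de}\big)G .
\end{align*}

\emph{Step 2: the remaining terms.} By \eqref{geom} and \eqref{z-def},
$$e^\varphi\Delta e^{-\varphi}=\frac{z''}z-\frac{m(m-1)}{r^2}-\theta\varphi'=q-k^2-\theta\varphi' .$$
Hence $U=V+\theta\varphi'$, and \eqref{V} and \eqref{basic} give $|U|\le Cr^{-1-2\de}p$. Moreover $2wp|v_r||v|\le G$ and $we^{2\varphi}=\mu p^{-2}z^{-2}\le k^{-2}$. The last term of \eqref{div} is thus bounded in modulus by
$$\Big(Cr^{-1-2\de}+\frac\eps k\Big)G+\frac2k|f|G^{1/2}
\le\Big(Cr^{-1-2\de}+\frac\eps k+\frac\de4r^{-1-\de}\Big)G+\frac{4}{\de k^2}r^{1+\de}|f|^2 .$$
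Fix $r_0$ so large that the two coefficients $Cr^{-1-2\de}$ from Steps 1 and 2 add up to at most $\frac\de4r^{-1-\de}$ for $r\ge r_0$. This choice does not involve $k$ or $T$. We arrive at
\begin{equation}\label{ext-pointwise}
\frac\de2r^{-1-\de}G\le\div J+\frac\eps kG+Ck^{-2}r^{1+\de}|f|^2 .
\end{equation}

\emph{Step 3: integration.} Since $|\varphi'|\le Cp$, the density $G$ is comparable to $z^{-2}(|u|^2+p^{-2}|\nabla u|^2)$. As $k\le p\le T\kappa$ and $z\ge1$, it follows that
\begin{equation}\label{GE}
cT^{-2}z^{-2}E\le G\le C\kappa^2k^{-2}E .
\end{equation}
In particular $G$ is integrable, and so is $J$, because $|J|\le CG$. Integrate \eqref{ext-pointwise} against a radial cutoff that rises linearly from $0$ to $1$ on $[r_0,2r_0]$ and returns linearly to $0$ on $[L,2L]$. Letting $L\to\infty$ gives
$$c\int_{r\ge2r_0}r^{-1-\de}G\le\int_{r_0\le r\le2r_0}G+\frac\eps k\int_{r\ge r_0}G+k^{-2}\int r^{1+\de}|f|^2 .$$
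The left side is at least $cT^{-2}I$ by \eqref{GE}. On $[r_0,2r_0]$ we have $p\ge\tau/(4r_0)\ge\kappa$ and $z\ge z(2r_0)$, so $G\le Cz(2r_0)^{-2}E$ there. The last two terms are at most $CD$, by \eqref{GE}, Lemma \ref{charge} and the assumption $\eps\le k$. This proves Proposition \ref{ext}, and completes the proof of Theorem \ref{main}. \qed

\section{The one-sided counterexample}\label{counter-sec}

It remains to prove Proposition \ref{counter}. We start from the standard quasimodes on a great circle. On the unit sphere $S^n\subset\R^{n+1}$, put $\zeta:=x_1+ix_2$, so that $-\Delta\zeta^l=\nu_l\zeta^l$ with $\nu_l:=l(l+n-1)$. Stereographic projection from $(0,\dots,0,1)$ identifies $\Sigma:=\{|\zeta|\ge1/4\}$ with a compact subset of $\R^n$. Give $M=\R^n$ a smooth metric which is the round one on $\Sigma$ and is Euclidean near infinity.

Let $\chi_0$ be a cutoff supported in $\Sigma$ and equal to $1$ where $|\zeta|\ge1/2$. Then
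$$\|\chi_0\zeta^l\|_{L^2}\ge c(3/4)^l,\qquad \|(H-\nu_l)(\chi_0\zeta^l)\|_{L^2}\le Cl2^{-l}.$$
For large $l$, the normalization $f_l$ of $\chi_0\zeta^l$ therefore obeys $\|(H-\nu_l)f_l\|_{L^2}\le\frac12e^{-l/3}$. By Chebyshev's inequality, its spectral measure gives mass at least $3/4$ to the interval $\mathcal I_l:=\{|\la-\nu_l|<e^{-l/3}\}$. By Stone's formula,
$$\liminf_{\eps\to0^+}\int_{\mathcal I_l}\Im\langle R(\la+i\eps)f_l,f_l\rangle\,d\la\ge\frac{3\pi}4>2 .$$
So for every small $\eps$ there is $\la\in\mathcal I_l$ for which $u=R(\la+i\eps)f_l$ satisfies $\Im\int u\overline{f_l}\ge e^{l/3}$.

Fix a compactly supported cutoff $\chi\ge0$ equal to $1$ near $K\cup\Sigma$. Multiplying \eqref{eq} by $\chi\bar u$, integrating and taking imaginary parts, we get
$$e^{l/3}\le\eps\int\chi|u|^2+\int|\nabla\chi||u||\nabla u| .$$
By \eqref{global}, the first term on the right tends to zero with $\eps$, uniformly for $\la\in\mathcal I_l$. Choose $\eps=\eps_l$ so small that this term is at most $1$, and let $\la_l$ be the corresponding energy.

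Let $\chi_1$ be a cutoff equal to $1$ on the support of $\nabla\chi$, with compact support $\mathcal A$ disjoint from $K\cup\Sigma$. Multiplying \eqref{eq} by $\chi_1^2\bar u$, integrating and taking real parts gives $\int\chi_1^2|\nabla u|^2\le Cl^2\int_{\mathcal A}|u|^2$. Hence
$$e^{l/3}-1\le Cl\int_{\mathcal A}|u|^2,$$
where $C$ depends on $K$ but not on $l$. Since $\sqrt{\la_l}=l+O(1)$, the proposition follows on discarding finitely many $l$. \qed

\end{document}
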